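\documentclass[11pt]{amsproc}
\usepackage{amssymb}
\usepackage{amsmath}
\theoremstyle{plain}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\numberwithin{equation}{section}

\begin{document}

\title[A formula for Lipschitz, analytic approximation]{An explicit formula for Lipschitz, analytic approximation on Banach spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fry and Keener proved that a bounded, uniformly continuous function on a bounded open subset of a separable Banach space with a separating polynomial is a uniform limit of Lipschitz, analytic functions. We give a short, elementary proof, in which the approximation is the integral of a single alternating series and the Lipschitz bound follows from monotonicity.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{History of the Problem}

Approximation by real analytic functions on open subsets of $\mathbb{R}^n$ goes back to Whitney \cite{W}. In infinite dimensions the basic result is due to Kurzweil \cite{K}: continuous functions are uniform limits of analytic ones whenever the space is separable and has a separating polynomial. His construction, an analytic substitute for a partition of unity, gives no bound on the derivative of the approximating function.

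Fry and Keener \cite{FK} obtained approximations that are both analytic and Lipschitz. They use Gaussian convolutions on $\mathbb{R}^n$, for all $n$, to build an analytic version of the sup-partitions of unity of \cite{F}. The members of this family have a common Lipschitz constant, and they are combined by means of the Preiss norm on $c_0$ \cite{FPWZ}, whose analyticity rests on the implicit function theorem. Azagra, Fry and Keener \cite{AFK} developed the method to treat Lipschitz functions on the whole space, with control of the Lipschitz constant. Johanis \cite{J} found a much shorter proof of their theorem, which still goes through sup-partitions and the Preiss norm; see also \cite[Chapter 7]{HJ2}. The recent preprint of Wang \cite{Wa} contains a version of the same theorem (Lemma 6.5 there), along with results on fine approximation and on preserving Lipschitz constants.

The proof given here uses no sup-partition, no auxiliary norm, no implicit function theorem and no integration in several variables. We approximate the indicator function of the region under the graph of $F$ by a series
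\[
H(x,t)=1-\varphi_1+\varphi_1\varphi_2-\varphi_1\varphi_2\varphi_3+\cdots,
\]
where each $\varphi_n(x,t)$ is the Gaussian distribution function of a polynomial, and then integrate in $t$. The $\varphi_n$ have no common Lipschitz constant, and none is needed. The form of the series makes $H$ monotone along a cone of directions, and this alone forces the integral to be Lipschitz.

Several ingredients are borrowed. The sum of squares in Lemma \ref{poly} is Kurzweil's. So is the principle behind Lemma \ref{conv}, that very small Gaussian factors can outweigh the growth of all the others at nearby complex points; we use periodic repetition of the centres where earlier proofs use summable weights. The products in Lemma \ref{alt}(i) form the standard partition of unity. Alternating between lower and upper bounds is familiar from proofs of the Kat\v{e}tov--Tong insertion theorem \cite{T}, and recovering a function from its horizontal slices is used, in discrete form, in \cite{HJ1}, \cite{AFK} and \cite{J}. Our contribution is the monotone series $H$ and the proof that it gives of the following result.

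\begin{theorem}[Fry and Keener]\label{main}
Suppose that $X$ is a separable real Banach space with a separating polynomial, that $G\subset X$ is open and bounded, and that $F:G\to\mathbb{R}$ is bounded and uniformly continuous. Given $\varepsilon>0$, there exists a Lipschitz, real analytic $K:G\to\mathbb{R}$ with $|F-K|<\varepsilon$ on $G$.
\end{theorem}

The proof is completed in Section 3.3. In Section 3.4 we show that the same series also yields the theorem of \cite{AFK}.

\subsection{Basic Definitions}

A \textit{polynomial} on $X$ is a finite sum $p=p_0+p_1+\dots+p_d$, where $p_0$ is constant and $p_i(x)=A_i(x,\dots,x)$ for a continuous $i$-linear form $A_i$. It is \textit{separating} if $p(0)=0$ and $\inf_{\|x\|=1}|p(x)|>0$. A function on an open set is \textit{analytic} if, near each point $x$, it is the sum of a uniformly convergent series of homogeneous polynomials in the increment from $x$.

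We write $\widetilde X=X\oplus iX$ for the complexification of $X$, and mark complex extensions with a tilde. Each polynomial $q$ on $X$ extends to a complex polynomial $\widetilde q$ on $\widetilde X$, which is Lipschitz on bounded sets (see \cite{MST}).

We use only textbook facts about holomorphic functions on an open set $\widetilde V\subset\widetilde X$ (see \cite{M}). A locally bounded function is holomorphic if it is holomorphic on each complex line. Hence, as in one variable, uniform limits of holomorphic functions are holomorphic, and so is $z\mapsto\int_a^b f(z,t)\,dt$ when $f$ is bounded and continuous on $\widetilde V\times[a,b]$ and holomorphic in $z$. A real function that is locally the restriction of a holomorphic function is analytic.

\section{Preliminary Results}

\subsection{The Gaussian distribution function}

Consider the entire function
\[
\Phi(w)=\frac1{\sqrt\pi}\int_0^\infty e^{-(w-s)^2}\,ds .
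\]
For real $a$ we have $\Phi(a)=\pi^{-1/2}\int_{-\infty}^a e^{-s^2}ds$. Thus $\Phi$ is increasing on $\mathbb{R}$ with values in $(0,1)$, and $1-\Phi(w)=\Phi(-w)$ on $\mathbb{R}$, hence on $\mathbb{C}$.

\begin{lemma}\label{gauss}
Let $a,b\in\mathbb{R}$. Then $|\Phi(a+ib)|\le e^{b^2}$. If $a\le0$, then $|\Phi(a+ib)|\le e^{b^2-a^2}$.
\end{lemma}

\begin{proof}
The integrand has modulus $e^{b^2}e^{-(a-s)^2}$, so $|\Phi(a+ib)|\le e^{b^2}\Phi(a)$. If $a\le0\le s$, then $(a-s)^2\ge a^2+s^2$, and so $\Phi(a)\le e^{-a^2}$.
\end{proof}

\subsection{An alternating series}

Let $b=\{b_n\}_{n\ge1}$ be a sequence in $[0,1]$ with $b_1\cdots b_n\to0$. Then the series
\[
S(b)=1-b_1+b_1b_2-b_1b_2b_3+\cdots
\]
converges. Empty products are equal to $1$.

\begin{lemma}\label{alt}
Let $b$ and $b'$ be two such sequences.
\begin{enumerate}
\item[(i)] We have $0\le S(b)\le 1$. More precisely, summing over $n\geq1$,
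\[
S(b)=\sum_{n\text{ odd}}(1-b_n)\prod_{j<n}b_j,\qquad
1-S(b)=\sum_{n\text{ even}}(1-b_n)\prod_{j<n}b_j .
\]
\item[(ii)] If $b_n'\ge b_n$ for odd $n$ and $b_n'\le b_n$ for even $n$, then $S(b')\le S(b)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), group the terms in consecutive pairs, beginning with the first term or with the second. For (ii), write a partial sum as
\[
1-b_1\bigl(1-b_2\bigl(1-\cdots(1-b_N)\cdots\bigr)\bigr).
\]
The operation $(r,s)\mapsto1-rs$ maps $[0,1]^2$ into $[0,1]$ and is nonincreasing in each variable, and $b_n$ passes through it exactly $n$ times. So the partial sum is nonincreasing in $b_n$ for odd $n$ and nondecreasing in $b_n$ for even $n$. Now let $N\to\infty$.
\end{proof}

\subsection{Polynomials}

The separating polynomial enters the proof of Theorem \ref{main} only through the next lemma.

\begin{lemma}\label{poly}
Suppose that $X$ has a separating polynomial, $G\subset X$, and $F:G\to[0,1]$ is uniformly continuous. For each $\varepsilon>0$ there is a polynomial $q$ with $q(0)=0$ and
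\begin{equation}\label{mod}
|F(x)-F(y)|\le\varepsilon+q(x-y)\qquad(x,y\in G).
\end{equation}
\end{lemma}

\begin{proof}
Let $p=p_1+\dots+p_d$ satisfy $|p|\ge c>0$ on the unit sphere, and put $q_0=p_1^2+\dots+p_d^2\geq0$. Choose $\delta\in(0,1)$ so that $|F(x)-F(y)|\le\varepsilon$ when $\|x-y\|<\delta$. If $\|v\|=1$ and $s\ge\delta$, then
\[
q_0(sv)=\sum_{i=1}^d s^{2i}p_i(v)^2\ge\delta^{2d}q_0(v)\ge\delta^{2d}c^2/d .
\]
So some positive multiple $q$ of $q_0$ satisfies $q(x)\ge1$ whenever $\|x\|\ge\delta$, and \eqref{mod} follows.
\end{proof}

\section{Main Results}

Let $X$, $G\neq\emptyset$ and $F$ be as in Theorem \ref{main}. After an affine change of the values we may assume that $0\le F\le1$. Fix $\varepsilon>0$; since it is arbitrary, it is enough to achieve $|F-K|\le5\varepsilon$. Take $q$ from Lemma \ref{poly}, let $L$ be a Lipschitz constant for $q$ on the bounded set $G-G$, and fix $\kappa\ge1$ so large that
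\begin{equation}\label{kappa}
\sum_{n\ge1}e^{-\kappa n\varepsilon^2}\le\varepsilon .
\end{equation}

Let $\{y_k\}_{k\ge0}$ be dense in $G$. For $n\ge1$ put $x_n=y_k$, where $3^k$ is the largest power of $3$ dividing $n$. The residue classes of $3^k$ and $2\cdot3^k$ modulo $6\cdot3^k$ show the following.
\begin{enumerate}
\item[$(*)$] Among any $6\cdot3^k$ consecutive positive integers there are both an odd $j$ and an even $j$ with $x_j=y_k$.
\end{enumerate}

For $x\in G$, $t\in\mathbb{R}$ and $n\ge1$ define
\begin{align*}
u_n(x,t)&=q(x-x_n)+(-1)^n\bigl(F(x_n)-t\bigr)-2\varepsilon,\\
\varphi_n(x,t)&=\Phi\bigl(\sqrt{\kappa n}\;u_n(x,t)\bigr),
\end{align*}
and put $\psi_0=1$, $\psi_n=\varphi_1\cdots\varphi_n$. The approximating function will be
\begin{equation}\label{K}
K(x)=\int_0^1H(x,t)\,dt,\qquad\text{where}\quad H=\sum_{n=0}^\infty(-1)^n\psi_n .
\end{equation}

To motivate the formula, note that the regions $\{u_n<0\}$ cover $G\times\mathbb{R}$. Up to an error of $3\varepsilon$, those of odd index lie below the graph of $F$ and those of even index lie above it. If $\Phi$ were the unit step function, $H(x,t)$ would be $1$ or $0$ according as the first region containing $(x,t)$ has odd or even index.

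\subsection{The functionals $\widetilde\psi_n$}

Replacing $q$ by $\widetilde q$ gives functions $\widetilde u_n$, $\widetilde\varphi_n$, $\widetilde\psi_n$ that are continuous on $\widetilde X\times\mathbb{R}$ and holomorphic in the first variable.

\begin{lemma}\label{conv}
Each $x_0\in G$ is the centre of an open ball $\widetilde V\subset\widetilde X$ such that the numbers $M_n=\sup_{\widetilde V\times\mathbb{R}}|\widetilde\psi_n|$ satisfy $\sum_n M_n<\infty$.
\end{lemma}

\begin{proof}
Choose $k$ with $q(x_0-y_k)<\varepsilon/2$, and put $m=6\cdot3^k$ and $\eta=\varepsilon/(2\sqrt m)$. Since $\{x_j\}$ is bounded and $\widetilde q$ is Lipschitz on bounded sets, there is a ball $\widetilde V$ about $x_0$ with
\begin{equation}\label{V}
|\widetilde q(z-x_j)-q(x_0-x_j)|\le\eta\qquad(z\in\widetilde V,\ j\ge1).
\end{equation}
Let $z\in\widetilde V$ and $t\in\mathbb{R}$. Then $|\operatorname{Im}\widetilde u_j(z,t)|\le\eta$, and Lemma \ref{gauss} gives
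\[
|\widetilde\varphi_j(z,t)|\le e^{\kappa j\eta^2}\qquad\text{for all }j.
\]
In particular each $M_n$ is finite. If $x_j=y_k$ and $(-1)^j(F(y_k)-t)\le0$, then also $\operatorname{Re}\widetilde u_j(z,t)\le\varepsilon/2+\eta-2\varepsilon\le-\varepsilon$, and the bound improves to
\[
|\widetilde\varphi_j(z,t)|\le e^{\kappa j\eta^2-\kappa j\varepsilon^2}.
\]
By $(*)$, whatever the sign of $F(y_k)-t$, the improved bound holds for at least one of the indices $n+1,\dots,n+m$. For $n\ge m$ these indices lie between $n$ and $2n$, so
\[
\prod_{j=n+1}^{n+m}|\widetilde\varphi_j(z,t)|\le e^{2\kappa mn\eta^2-\kappa n\varepsilon^2}=e^{-\kappa n\varepsilon^2/2}.
\]
Thus $M_{n+m}\le e^{-\varepsilon^2/2}M_n$ for all $n\ge m$, and $\sum_nM_n$ converges.
\end{proof}

\subsection{The function $H$}

By Lemma \ref{conv}, $H$ is well defined and continuous on $G\times\mathbb{R}$, and $H(x,t)=S(\{\varphi_n(x,t)\})$. In particular $0\le H\le1$.

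\begin{lemma}\label{H}
Let $x,x'\in G$ and $t\in\mathbb{R}$.
\begin{enumerate}
\item[(i)] If $t\ge F(x)+4\varepsilon$, then $H(x,t)\le\varepsilon$. If $t\le F(x)-4\varepsilon$, then $1-H(x,t)\le\varepsilon$.
\item[(ii)] If $h=L\|x-x'\|$, then $H(x',t)\le H(x,t-h)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) By \eqref{mod},
\begin{equation}\label{low}
u_n(x,t)\ge(-1)^n\bigl(F(x)-t\bigr)-3\varepsilon .
\end{equation}
If $t\ge F(x)+4\varepsilon$, then for odd $n$ we have $u_n(x,t)\ge\varepsilon$, and so by Lemma \ref{gauss}
\[
1-\varphi_n(x,t)=\Phi\bigl(-\sqrt{\kappa n}\;u_n(x,t)\bigr)\le e^{-\kappa n\varepsilon^2}.
\]
The first identity of Lemma \ref{alt}(i) and \eqref{kappa} give $H(x,t)\le\varepsilon$. If $t\le F(x)-4\varepsilon$, the same estimate holds for even $n$, and we use the second identity.

(ii) The difference
\[
u_n(x',t)-u_n(x,t-h)=q(x'-x_n)-q(x-x_n)-(-1)^nh
\]
is nonnegative for odd $n$ and nonpositive for even $n$. As $\Phi$ is increasing, Lemma \ref{alt}(ii) applies.
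\end{proof}

\subsection{Main Theorem}

\begin{proof}[Proof of Theorem \ref{main}]
Let $K$ be given by \eqref{K}.

\textit{$K$ is analytic.} Given $x_0\in G$, take $\widetilde V$ from Lemma \ref{conv}. The series $\widetilde H=\sum_n(-1)^n\widetilde\psi_n$ converges uniformly on $\widetilde V\times\mathbb{R}$, and its sum is bounded, continuous, and holomorphic in the first variable. Hence $\int_0^1\widetilde H(z,t)\,dt$ is holomorphic on $\widetilde V$. It equals $K$ on $\widetilde V\cap G$.

\textit{$K$ is Lipschitz.} Let $x,x'\in G$ and $h=L\|x-x'\|$. By Lemma \ref{H}(ii) and $0\le H\le1$,
\[
K(x')\le\int_0^1H(x,t-h)\,dt\le\int_{-h}^1H(x,t)\,dt\le h+K(x).
\]
By symmetry, $|K(x)-K(x')|\le L\|x-x'\|$.

\textit{$K$ approximates $F$.} By Lemma \ref{H}(i), $H(x,\cdot)\le\varepsilon$ on $[0,1]$ outside an interval of length at most $F(x)+4\varepsilon$. So $K(x)\le F(x)+5\varepsilon$. Likewise $1-H(x,\cdot)\le\varepsilon$ on $[0,1]$ outside an interval of length at most $1-F(x)+4\varepsilon$, so $1-K(x)\le1-F(x)+5\varepsilon$. Hence $|F(x)-K(x)|\le5\varepsilon$.
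\end{proof}

\subsection{Lipschitz functions on the whole space}

With a different choice of $q$, and with $t$ ranging over the whole line, the construction also gives the theorem proved in \cite{AFK} and \cite{J}. For Hilbert space the bound obtained in \cite{AFK} is $\operatorname{Lip}(F)+\varepsilon$; see \cite{Wa} for other results on preserving the constant.

\begin{theorem}\label{global}
For every separable real Banach space $X$ with a separating polynomial there is a constant $C$ with the following property. Each Lipschitz $F:X\to\mathbb{R}$ is a uniform limit of analytic functions $K$ with $\operatorname{Lip}(K)\le C\operatorname{Lip}(F)$. If $X$ is a Hilbert space, one can take $C=1$.
\end{theorem}

\begin{proof}
We use the function $Q=(1+P)^{1/D}-1$ of \cite{AFK}, where $P$ is a $D$-homogeneous polynomial with $P(x)\ge\|x\|^D$. In the notation of Lemma \ref{poly}, one may take $D=2\cdot d!$ and let $P$ be a large multiple of $\sum_i p_i^{D/i}$. In Hilbert space take $D=2$ and $P(x)=\|x\|^2$.

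The derivative $\widetilde P'$ is $(D-1)$-homogeneous, so there is $B\ge1$ with
\[
\|\widetilde P'(x+w)\|\le B\,(1+P(x))^{1-1/D}\qquad(x\in X,\ w\in\widetilde X,\ \|w\|\le1).
\]
For $\|w\|<1/(2B)$ it follows that $\operatorname{Re}(1+\widetilde P(x+w))\ge(1+P(x))/2$. The principal root therefore extends $Q$ holomorphically to the convex strip $\{x+w:x\in X,\ \|w\|<1/(2B)\}$, with derivative bounded by $2B/D$. Let $C$ be the Lipschitz constant of $Q$ on $X$. In Hilbert space $Q(x)=\sqrt{1+\|x\|^2}-1$, and $C=1$.

We may assume that $\operatorname{Lip}(F)=1$. Given $\varepsilon>0$, put $q(x)=\varepsilon Q(x/\varepsilon)$. Then $q(0)=0$ and $q(x)\ge\|x\|-\varepsilon$, so \eqref{mod} holds on $X$. Also, $q$ is $C$-Lipschitz, and its Lipschitz holomorphic extension to a strip provides \eqref{V}. The proofs of Lemmas \ref{conv} and \ref{H} use nothing else about $q$, $F$ or $G$, so both lemmas hold with $G=X$ and $L=C$. With $\chi$ the indicator function of $(-\infty,0)$, define
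\[
K(x)=\int_{-\infty}^\infty\bigl(H(x,t)-\chi(t)\bigr)\,dt .
\]

Fix $x_0\in X$, take $\widetilde V$ as in the proof of Lemma \ref{conv}, and let $z\in\widetilde V$ and $s\ge0$. If $t=F(x_0)+5\varepsilon+s$ and $n$ is odd, then \eqref{V} and \eqref{low} give $\operatorname{Re}\widetilde u_n(z,t)\ge\varepsilon+s$ and $|\operatorname{Im}\widetilde u_n(z,t)|\le\varepsilon$. Hence $|1-\widetilde\varphi_n(z,t)|\le e^{-s^2}$ by Lemma \ref{gauss}. Pairing terms as in Lemma \ref{alt}(i), we get $|\widetilde H(z,t)|\le e^{-s^2}\sum_nM_n$. The even indices give the same bound for $|1-\widetilde H(z,t)|$ when $t=F(x_0)-5\varepsilon-s$. So $\int_{-\infty}^\infty(\widetilde H(z,t)-\chi(t))\,dt$ converges absolutely and uniformly on $\widetilde V$, and $K$ is well defined and analytic.

With $h=C\|x-x'\|$, Lemma \ref{H}(ii) gives
\[
K(x')\le\int_{-\infty}^\infty\bigl(H(x,t-h)-\chi(t)\bigr)\,dt=K(x)+h,
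\]
so $K$ is $C$-Lipschitz. Finally,
\[
K(x)-F(x)=\int_{F(x)}^\infty H(x,t)\,dt-\int_{-\infty}^{F(x)}\bigl(1-H(x,t)\bigr)\,dt .
\]
When $|t-F(x)|=4\varepsilon+s$ with $s\ge0$, the proof of Lemma \ref{H}(i) bounds the relevant integrand by $\sum_{n\geq1}e^{-\kappa n(\varepsilon+s)^2}\le\varepsilon e^{-s^2}$. Both integrals therefore lie in $[0,5\varepsilon]$, and $|F-K|\le5\varepsilon$.
\end{proof}

\end{document}
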